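\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=4cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Tmax}{T_{\max}}

\title{A short proof of global solvability for a logistic chemotaxis model with singular sensitivity and signal absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For $0<\chi<\sqrt{2/n}$, $\kappa\ge0$ and $\mu>\frac{n-2}{n}$, a theorem of E.~Lankeit and J.~Lankeit provides global classical solutions to the Neumann problem for
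\[
\begin{cases}
u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big)+f(u),\qquad f(u)\le\kappa u-\mu u^2,\\
v_t=\Delta v-uv
\end{cases}
\]
in smooth bounded domains of $\R^n$, $n\ge2$. We derive this theorem from three short a priori estimates, without iteration or interpolation. A separate argument shows that the solutions are bounded. For $n=1$, both conclusions hold for all $\chi>0$ and $\mu>0$.
\end{abstract}

\section{Introduction}

When cells follow the logarithmic gradient of a substance that they also consume, they drive the signal toward the value at which their sensitivity is singular. This is the difficulty in the system
\begin{equation}\label{intro}
\begin{aligned}
u_t&=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)+f(u),\\
v_t&=\Delta v-uv,
\end{aligned}
\end{equation}
which for $f\equiv0$ goes back to Keller and Segel's description of bacteria (density $u$) travelling in bands through a nutrient (concentration $v$) \cite{KS}.

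If the signal is produced instead, so that $v_t=\Delta v-v+u$, and $f\equiv0$, then solutions are global \cite{Win11} and bounded \cite{Fujie} for $\chi<\sqrt{2/n}$, and slightly beyond this value \cite{Le}. If consumption is kept but the singular factor $\frac1v$ is removed, global classical solvability for $f\equiv0$ and large smooth data has recently been obtained in all dimensions, by a long $\varepsilon$-regularity argument \cite{SWY}.

For \eqref{intro} itself with $f\equiv0$, generalized solutions exist in planar domains \cite{Win16}. Sources $f(u)=\kappa u-\mu u^\alpha$ with $\alpha>1+\frac n2$ yield classical solutions \cite{ZZ}, and E.~Lankeit and J.~Lankeit \cite{LL} reached the logistic exponent $\alpha=2$ in all dimensions, for $\chi<\sqrt{2/n}$ and $\mu>\frac{n-2}n$. Their result has been carried over to two species \cite{HYH} and, with the help of a Moser iteration, to sensitivities that are sublinear in $u$ \cite{DZ}.

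How much of the machinery in these proofs is needed? To answer this, we consider the problem from \cite{LL},
\begin{equation}\label{sys}
\begin{aligned}
u_t&=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)+f(u),\\
v_t&=\Delta v-uv,\\
\partial_\nu u&=\partial_\nu v=0\quad\text{on }\partial\Om,\\
u(\cdot,0)&=u_0,\quad v(\cdot,0)=v_0.
\end{aligned}
\end{equation}
Throughout, $\Om\subset\R^n$ is a smooth bounded domain, $\chi>0$, $\kappa\ge0$, $\mu>0$, and
\begin{gather}
u_0\in C^0(\Ombar),\quad v_0\in W^{1,\infty}(\Om),\quad u_0\ge0\text{ and }v_0>0\text{ in }\Ombar,\label{init}\\
f\in C^1(\R),\quad f(0)=0,\quad f(s)\le\kappa s-\mu s^2\text{ for }s\ge0.\label{f}
\end{gather}
Our aim is a short proof of the following result.

\begin{theorem}\label{thm:ge}
Suppose that $n\ge2$, that \eqref{init} and \eqref{f} hold, and that
\begin{equation}\label{par}
\chi<\sqrt{\frac2n},\qquad\mu>\frac{n-2}{2n}.
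\end{equation}
Then \eqref{sys} has a global classical solution.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{LL}, which is stated for $\mu>\frac{n-2}n$. The weaker condition in \eqref{par} is already present in \cite[Lemma 5.7]{LL}.
\end{remark}

One of our estimates is uniform in time, and this gives access to boundedness as well.

\begin{theorem}\label{thm:bd}
The solution in Theorem \ref{thm:ge} is bounded in $\Om\times(0,\infty)$. If $n=1$, then \eqref{init} and \eqref{f} alone imply that \eqref{sys} has a bounded global classical solution.
\end{theorem}

The case $n=1$ is \cite[Theorem 1.4]{LL}. For $n\ge2$, boundedness was left open in \cite[Remark 5.8]{LL}. The planar case with large $\mu$ is treated in \cite{Wang}; we are not aware of an earlier proof for the whole range \eqref{par}.

Sections \ref{sec:loc} and \ref{sec:basic} quote a local existence lemma for non-singular systems and the usual heat semigroup estimates. No result of \cite{LL} is used. Theorem \ref{thm:ge} is proved in Section \ref{sec:ge}. From \cite{LL} we keep two ideas: an $L^p$ bound with $p>\frac n2$ comes from Winkler's functional $\io u^pv^{-r}$ \cite{Win11}, and $v$ is then bounded from below through $-\log v$. The simplifications are the following.
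\begin{itemize}
\item We write the system in terms of $\sqrt v$ and $u/\sqrt v$. The dissipation is then a sum of two squares, and both conditions in \eqref{par} can be read off from one identity (Lemma \ref{lem:p}). This replaces the two-parameter computation and the discussion of admissible $r$ in \cite[Lemmata 5.3, 5.4, 5.6]{LL}. The resulting value $r=\frac{p-1}2$ has been used for the production model \cite{Fujie,Le}, and square roots of positive solutions are a familiar device for Hardy inequalities \cite{DFP}.
\item We estimate the drift once, in $L^{2p}$, and then regard the first equation as linear. The quadratic sink pays for an arbitrarily strong linear damping, which absorbs the taxis term directly in $L^\infty$ (Lemma \ref{lem:infty}). This variant of the standard exponential weight in time replaces the recursion of exponents in \cite[Lemma 5.2]{LL}. The closest earlier argument is \cite[Lemma 3.2]{BBTW}, for bounded sensitivities, which avoids iteration by interpolating between Lebesgue norms.
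\item All bounds are known before a solution is constructed. One cut-off per time interval therefore suffices, and neither the sequence of approximate problems nor the comparison theorem in the two appendices of \cite{LL} is needed.
\end{itemize}
Section \ref{sec:bd} proves Theorem \ref{thm:bd} and plays no part in the proof of Theorem \ref{thm:ge}.

\section{Local existence for a non-singular system}\label{sec:loc}

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and $u(t)$ for $u(\cdot,t)$. The following is a special case of \cite[Lemma 3.1]{BBTW}, which rests on the contraction principle.

\begin{lemma}\label{lem:loc}
Let $q\in(n,\infty)$ and $S\in C^2(\R)$, let $F\colon\R\to\R$ be Lipschitz with $F(0)=0$, and assume \eqref{init}. For some $\Tmax\in(0,\infty]$, the system
\begin{equation}\label{cut}
u_t=\Delta u-\na\cdot(uS(v)\na v)+F(u),\qquad v_t=\Delta v-uv,
\end{equation}
with the boundary and initial conditions of \eqref{sys}, has a nonnegative solution with
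\[
u,v\in C^0(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax)),\qquad v\in L^\infty_{\rm loc}([0,\Tmax);W^{1,q}(\Om)).
\]
Two solutions of this kind agree as long as both exist. If $\Tmax<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,q}(\Om)}$ is unbounded on $(0,\Tmax)$.
\end{lemma}

\section{Basic properties of solutions}\label{sec:basic}

The Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ is symmetric and preserves order and constants. We need its smoothing properties in the following form.

\begin{lemma}
Let $1\le a\le b\le\infty$ and $2\le q<\infty$. There is $C>0$ such that for all $t>0$
\begin{align}
\|e^{t\Delta}\varphi\|_\infty&\le C\big(1+t^{-\frac n{2a}}\big)\|\varphi\|_a,&&\varphi\in L^a(\Om),\label{h1}\\
\|\na e^{t\Delta}\varphi\|_b&\le C\big(1+t^{-\frac12-\frac n2(\frac1a-\frac1b)}\big)\|\varphi\|_a,&&\varphi\in L^a(\Om),\label{h2}\\
\|\na e^{t\Delta}\varphi\|_q&\le C\|\na\varphi\|_q,&&\varphi\in W^{1,q}(\Om),\label{h3}\\
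\|e^{t\Delta}\na\cdot\Phi\|_\infty&\le C\big(1+t^{-\frac12-\frac n{2q}}\big)\|\Phi\|_q,&&\Phi\in C^1(\Ombar;\R^n),\ \Phi\cdot\nu=0\text{ on }\partial\Om.\label{h4}
\end{align}
\end{lemma}
\begin{proof}
The first three estimates are \cite[Lemma 1.3 (i)--(iii)]{Win10}, after splitting off the mean of $\varphi$ in \eqref{h1}. The last is the dual of \eqref{h2} with $a=1$ and $b=\frac q{q-1}$.
\end{proof}

By a \emph{solution on} $[0,\tau)$ we mean functions $u\ge0$ and $v>0$ in $C^0(\Ombar\times[0,\tau))\cap C^{2,1}(\Ombar\times(0,\tau))$ that satisfy \eqref{sys} pointwise. For such a solution, $w:=-\log v$ obeys
\begin{equation}\label{w}
w_t=\Delta w-|\na w|^2+u,\qquad\partial_\nu w=0.
\end{equation}
Variation of constants therefore gives
\begin{equation}\label{voc}
v(t)=e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}(uv)(s)\ds,\qquad
w(t)\le e^{t\Delta}w(0)+\int_0^te^{(t-s)\Delta}u(s)\ds.
\end{equation}
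(Here and below, one starts at a time $\varepsilon>0$ and lets $\varepsilon\to0$ by continuity.) In particular, $v\le\|v_0\|_\infty$.

If $u_0\equiv0$, then $(0,e^{t\Delta}v_0)$ is a bounded global solution, so from now on we assume $u_0\not\equiv0$. The first equation reads $u_t=\Delta u+\chi\na w\cdot\na u+cu$, where $c=\chi\Delta w+\int_0^1f'(su)\ds$ is continuous on $\Ombar\times(0,\tau)$. By the strong maximum principle and Hopf's lemma, $u>0$ on this set.

\section{Global existence of classical solutions}\label{sec:ge}

If $n\ge2$, we assume \eqref{par} and fix $p$ with
\begin{equation}\label{p}
p>\frac n2,\qquad p\chi^2<1,\qquad p\mu>\frac{p-1}2.
\end{equation}
This is possible because \eqref{par} says that the last two inequalities hold at $p=\frac n2$. If $n=1$, we take $p=1$ and do not restrict $\chi$ or $\mu$; the first and third inequalities then still hold. In both cases we put
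\[
r:=\frac{p-1}2,\qquad z:=u^pv^{-r}.
\]
Constants $C$ may change from line to line. They depend on $\Om$, $p$, $\chi$, $\kappa$, $\mu$, $u_0$ and $v_0$, but never on $t$ or $\tau$.

We begin with the $L^p$ estimate.

\begin{lemma}\label{lem:p}
Every solution on $[0,\tau)$ satisfies
\[
\dt\io z\le p\kappa\io z\qquad\text{and}\qquad\|u(t)\|_p\le Ce^{\kappa t}\qquad\text{for }t\in(0,\tau).
\]
\end{lemma}
\begin{proof}
Let $\rho:=\sqrt v$, $h:=u/\rho$, $A:=\na\log h$ and $B:=\na\log\rho$. Since $\na u=u(A+B)$ and $\na v=2vB$, the system becomes
\[
u_t=\na\cdot\big(u(A+B-2\chi B)\big)+f(u),\qquad
\rho_t=\na\cdot(\rho B)+\rho|B|^2-\tfrac12u\rho,
\]
with $A\cdot\nu=B\cdot\nu=0$ on $\partial\Om$. Now $z=u^p\rho^{1-p}=h^{p-1}u=h^p\rho$ has the derivative $z_t=ph^{p-1}u_t-(p-1)h^p\rho_t$, and integration by parts gives
\begin{align*}
p\io h^{p-1}u_t&=-p(p-1)\io z\,A\cdot(A+B-2\chi B)+p\io z\,\frac{f(u)}u,\\
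-(p-1)\io h^p\rho_t&=(p-1)\io z\Big(pA\cdot B-|B|^2+\frac u2\Big).
\end{align*}
The sum of these lines is
\begin{equation}\label{id}
\dt\io z+(p-1)\io z\Big(p|A-\chi B|^2+(1-p\chi^2)|B|^2\Big)=\io z\Big(p\,\frac{f(u)}u+\frac{p-1}2\,u\Big).
\end{equation}
The second term on the left is nonnegative, because $p\chi^2<1$ or $p=1$. The right-hand side is at most $p\kappa\io z$, by \eqref{f} and $p\mu>\frac{p-1}2$. This proves the first claim, and hence
\[
\io u^p(t)\le\|v_0\|_\infty^r\io z(t)\le\|v_0\|_\infty^r\,e^{p\kappa t}\io u_0^pv_0^{-r}.\qedhere
\]
\end{proof}

This bound controls both the denominator and the numerator of $\na w=-\na v/v$.

\begin{lemma}\label{lem:v}
For each $T\in(0,\infty)$ there is $K(T)>0$ such that every solution on $[0,\tau)$ with $\tau\le T$ satisfies
\[
\|1/v(t)\|_\infty\le K(T)\qquad\text{and}\qquad\|\na v(t)\|_{2p}\le K(T)\qquad\text{for }t\in(0,\tau).
\]
\end{lemma}
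\begin{proof}
We insert Lemma \ref{lem:p} and $v\le\|v_0\|_\infty$ into \eqref{voc}. By \eqref{h1}--\eqref{h3} with $a=p$ and $b=q=2p$,
\begin{align*}
-\log v(t)&\le\|\log v_0\|_\infty+Ce^{\kappa T}\int_0^T\big(1+s^{-\frac n{2p}}\big)\ds,\\
\|\na v(t)\|_{2p}&\le C\|\na v_0\|_{2p}+Ce^{\kappa T}\int_0^T\big(1+s^{-\frac12-\frac n{4p}}\big)\ds.
\end{align*}
Both integrals are finite because $2p>n$.
\end{proof}

A bound for $\na w$ in $L^{2p}(\Om)$ leads to a pointwise bound for $u$ in a single step.

\begin{lemma}\label{lem:infty}
For each $K>0$ there is $M(K)>0$, independent of $\tau\in(0,\infty]$, such that every solution on $[0,\tau)$ with $\sup_{0<t<\tau}\|\na w(t)\|_{2p}\le K$ satisfies $u\le M(K)$.
\end{lemma}
\begin{proof}
For any $\lambda>0$ we have
\[
u_t=(\Delta-\lambda)u+\chi\na\cdot(u\na w)+\big(f(u)+\lambda u\big),\qquad f(u)+\lambda u\le\frac{(\kappa+\lambda)^2}{4\mu}.
\]
Let $\tau'<\tau$ and let $N<\infty$ be the maximum of $u$ on $\Ombar\times[0,\tau']$, so that $\|u\na w\|_{2p}\le KN$ on $(0,\tau']$. Variation of constants with the semigroup $e^{-\lambda t}e^{t\Delta}$, together with \eqref{h4}, yields
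\[
N\le\|u_0\|_\infty+\frac{(\kappa+\lambda)^2}{4\mu\lambda}+CKN\int_0^\infty e^{-\lambda s}\big(1+s^{-\frac12-\frac n{4p}}\big)\ds.
\]
Since $2p>n$, the integral is finite and tends to $0$ as $\lambda\to\infty$. We fix $\lambda=\lambda(K)$ so large that the last term is at most $\frac N2$. Then $N\le2\|u_0\|_\infty+\frac{(\kappa+\lambda)^2}{2\mu\lambda}=:M(K)$.
\end{proof}

It remains to cut off the nonlinearities in a region that the solution cannot reach.

\begin{proof}[Proof of Theorem \ref{thm:ge}]
Fix $T\in(0,\infty)$. Lemma \ref{lem:v}, Lemma \ref{lem:infty} with $K=K(T)^2$, and $v\le\|v_0\|_\infty$ provide $L>0$ such that the initial data, and every solution on $[0,\tau)$ with $\tau\le T$, satisfy
\begin{equation}\label{L}
u\le L,\qquad v\ge\frac1L,\qquad\|v\|_{W^{1,2p}(\Om)}\le L.
\end{equation}
Choose $S\in C^2(\R)$ with $S(s)=\chi/s$ for $s\ge\frac1{2L}$, and a Lipschitz function $F$ with $F=f$ on $[0,2L]$. Let $(u,v)$ and $\Tmax$ be given by Lemma \ref{lem:loc} with $q=2p$, and set
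\[
\tau:=\sup\Big\{t\in[0,\min\{T,\Tmax\})\;:\;u<2L\text{ and }v>\tfrac1{2L}\text{ on }\Ombar\times[0,t]\Big\}>0.
\]
On $[0,\tau)$ the pair $(u,v)$ solves \eqref{sys}, so it obeys \eqref{L}. By continuity, this forces $\tau=\min\{T,\Tmax\}$. Then \eqref{L} and the last assertion of Lemma \ref{lem:loc} exclude $\Tmax\le T$. Thus \eqref{sys} has a solution on $[0,T)$.

By \eqref{L}, any solution on $[0,T)$ also solves \eqref{cut} in the class of Lemma \ref{lem:loc}, so there is only one. The solutions for different $T$ therefore extend one another and define a global solution.
\end{proof}

\section{Boundedness}\label{sec:bd}

Section \ref{sec:ge} includes the case $n=1$, so in both situations of Theorem \ref{thm:bd} we have a global solution $(u,v)$. By Lemma \ref{lem:infty}, it suffices to bound $\|\na w(t)\|_{2p}$ uniformly in time. Although $v$ may tend to zero, multiplying it by a positive constant changes neither the differential equations nor $\na w$. We therefore study two quantities with the same invariance,
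\[
E:=\log\|v\|_2+\overline w,\qquad G:=\log\io z+r\log\|v\|_2,
\]
where the bar denotes the mean over $\Om$. From $\overline u'\le\kappa\overline u-\mu\overline u^2$ and \eqref{w} we obtain
\begin{equation}\label{mean}
\overline u\le m:=\max\Big\{\overline{u_0},\frac\kappa\mu\Big\},\qquad\overline w'\le m-\overline{|\na w|^2}.
\end{equation}
Combining the mean of a logarithm with Poincar\'e's inequality is an idea of Nash \cite{Nash}. We use it together with the following elementary fact.

\begin{lemma}\label{lem:log}
For each $R>0$ there is $C(R)>0$ with the following property. If $a\in\R$ and $0<\varphi\in C^1(\Ombar)$ satisfy $\|\na\varphi\|_2\le R\|\varphi\|_2$ and $\|(\log\varphi-a)_+\|_2\le R$, then $\log\|\varphi\|_2\le a+C(R)$.
\end{lemma}
\begin{proof}
Let $\psi:=\varphi/\|\varphi\|_2$. As $W^{1,2}(\Om)$ embeds compactly into $L^2(\Om)$, Ehrling's lemma gives $c=c(R,\Om)>0$ with $1=\|\psi\|_2\le\frac1{2R}\|\na\psi\|_2+c\|\psi\|_1$. Hence $\io\psi\ge\frac1{2c}$, and the claim follows from
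\[
\big(\log\|\varphi\|_2-a\big)\io\psi=\io\psi\,(\log\varphi-a)-\io\psi\log\psi\le R+\frac{|\Om|}e.\qedhere
\]
\end{proof}

It implies that $E$ and $E+G$ decrease whenever they are large.

\begin{lemma}\label{lem:EG}
The functions $E$ and $G$ are bounded from above on $[0,\infty)$.
\end{lemma}
\begin{proof}
Both functions are continuous on $[0,\infty)$ and differentiable for $t>0$. Testing the second equation of \eqref{sys} by $v$ gives $(\log\|v\|_2)'\le-\|\na v\|_2^2/\|v\|_2^2$. With \eqref{mean}, this yields
\[
E'\le m-D,\qquad\text{where }D:=\overline{|\na w|^2}+\frac{\|\na v\|_2^2}{\|v\|_2^2}.
\]
At any time at which $D\le m+p\kappa$, Poincar\'e's inequality and Lemma \ref{lem:log} with $\varphi=v$ and $a=-\overline w$ show that
\begin{equation}\label{good}
\|w-\overline w\|_2\le C\qquad\text{and}\qquad E\le C.
\end{equation}
So $E\le C$ whenever $E'\ge0$, and $E$ is bounded from above. If $p=1$, then $G=\log\io u\le\log(m|\Om|)$ and we are done.

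Let $p>1$. We have $|\na\sqrt z|^2=\frac14z|pA+B|^2$, and the quadratic form in \eqref{id} is positive definite in $(A,B)$. Hence, for some $c>0$,
\[
(E+G)'\le m+p\kappa-D-c\,\frac{\|\na\sqrt z\|_2^2}{\|\sqrt z\|_2^2}.
\]
Consider a time at which $(E+G)'\ge0$. Then \eqref{good} holds and $\|\na\sqrt z\|_2\le C\|\sqrt z\|_2$. Moreover,
\[
\log z-r\overline w=p\log u+r(w-\overline w)\le p\sqrt u+r|w-\overline w|,
\]
and the right-hand side is bounded in $L^2(\Om)$ by \eqref{mean} and \eqref{good}. Lemma \ref{lem:log} with $\varphi=\sqrt z$ and $a=\frac r2\overline w$ gives $\log\io z\le r\overline w+C$, that is, $G\le rE+C$. So $E+G\le C$ at every such time, and $E+G$ is bounded from above. Since $E\ge\frac12\log|\Om|$ by Jensen's inequality, $G$ is bounded from above as well.
\end{proof}

We can now repeat the proof of Lemma \ref{lem:v} on intervals of length one.

\begin{proof}[Proof of Theorem \ref{thm:bd}]
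Lemma \ref{lem:v} bounds $\|\na w(t)\|_{2p}$ for $t<3$. Fix $t\ge3$, and multiply $v$ by the constant that makes $\|v(t-2)\|_2=1$. This leaves $u$, $\na w$, $E$ and $G$ unchanged, and none of the constants below depends on this factor. By Lemma \ref{lem:EG}, we have $\overline w(t-2)\le C$ and $\io z(t-2)\le C$. For $s\in[t-1,t]$, it follows from \eqref{h1}, \eqref{mean} and the first claim of Lemma \ref{lem:p} that
\[
v(s)\le e^{(s-t+2)\Delta}v(t-2)\le C,\qquad\overline w(s)\le C,\qquad\io z(s)\le C.
\]
Consequently $\|u(s)\|_p\le C$. Also $w(s)\ge-C$, and so $\|w(s)\|_1\le C$. We start \eqref{voc} at time $t-1$ and estimate the integrals as in Lemma \ref{lem:v}. Applying \eqref{h1} and \eqref{h2} to the initial terms, we obtain
\[
w(t)\le C\|w(t-1)\|_1+C\le C,\qquad\|\na v(t)\|_{2p}\le C\|v(t-1)\|_{2p}+C\le C.
\]
Thus $\|\na w(t)\|_{2p}=\|e^{w(t)}\na v(t)\|_{2p}\le C$ for all $t>0$, and Lemma \ref{lem:infty} shows that $u$ is bounded. The original $v$ satisfies $0<v\le\|v_0\|_\infty$.
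\end{proof}

\end{document}
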